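# Hyperbolic Chaos of Turing Patterns: Existence and Sharp Thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Swift–Hohenberg equation with a periodically switched critical wave number has a uniformly hyperbolic attractor of Smale–Williams type, as Kuptsov, Kuznetsov and Pikovsky conjectured from computations. The proof is analytic and treats the full partial differential equation. It applies to every supercriticality $0<A\le 2/3$ when the inhomogeneity $B$ is small and the period $T$ is long compared with $\ln(1/B)$. In this limit we find the map for the spatial phase and the Lyapunov exponent in closed form. We also find two sharp thresholds: chaos gives way to a periodic pattern when $BT$ is too large, and the solenoid loses stability when the ring is longer than a definite multiple of $\sqrt T$.

---

Uniformly hyperbolic attractors, such as the solenoid of Smale and Williams [1], give the most robust kind of chaos. Their definition involves every orbit of the attractor, so it is hard to verify for equations of physical origin. Kuznetsov [2] proposed to obtain a solenoid by passing a phase between alternately excited oscillators, and Wilczak [3] gave a computer-assisted proof for that four-dimensional system.

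Kuptsov, Kuznetsov and Pikovsky [4] carried the idea over to the spatial phases of Turing patterns. They supported hyperbolicity by a qualitative argument and numerical tests, and asked for a proof. Later models of standing waves, autonomous media and lattices [5] also rest on computations. On the rigorous side, there are abstract criteria that reduce a solenoid to an expanding circle map [6]. There are also constructions of chaotic invariant sets in dissipative partial differential equations, including a Swift–Hohenberg equation with specially designed forcing [7]. We know of no proof of a hyperbolic attractor for the model of Ref. [4].

In this letter we give such a proof for weak inhomogeneity and slow modulation. We also determine where, in this regime, the conjecture holds and where it fails. The pattern amplitude is not assumed small, and the estimates are uniform in the length of the ring.

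The model is
$$
\partial_tu+[1+\kappa^2(t)\partial_x^2]^2u=(A+B\chi)u-u^3,\qquad \chi=\cos2x, \tag{1}
$$
on a ring of length $2\pi\ell$ with integer $\ell$. We choose the time origin so that $\kappa=1/3$ in the first half of each period $T$ and $\kappa=1$ in the second. Throughout, $0<A\le2/3$; this includes the value $A=0.6$ of Ref. [4].

Let $F$ be the period map on $X_\ell=H^1(\mathbb R/2\pi\ell\mathbb Z)$. The subspace $X$ of functions with $u(x+\pi)=-u(x)$ is invariant. Angular brackets denote spatial means, $(u,v)=\langle u\bar v\rangle$, and $\|\cdot\|$, $\|\cdot\|_1$ are the $L^2$ and $H^1$ norms.

For $\kappa=1$ and $B=0$ there is a stationary roll $U=a\cos x+\dots$ with a phase diffusion coefficient $D>0$ (Lemma 1). Put $U_\varphi=U(x+\varphi)$ and
$$
\gamma=\frac{\langle U^2\cos2x\rangle}{\langle U'^2\rangle},\qquad b=\gamma BT,\qquad d=\frac{5DT}{9\ell^2}.
$$
For small $A$ one has $\gamma\approx1/2$ and $D\approx4$.

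In outline, one cycle runs as follows. The roll $U_\varphi$ turns into a short-wave roll of phase $3\varphi+\pi$. The inhomogeneity adds to it a long-wave germ of size $B$, which grows after the switch and inherits this phase. This is the mechanism of Ref. [4].

Two slow effects compete with it. The inhomogeneity pins the long-wave roll, and diffusion damps spatial variations of its phase. Pinning changes the tripling into the continuous circle map $f$ given by
$$
\tan f(\varphi)=e^{-b}\tan3\varphi,\quad f(0)=\pi,\qquad f'(\varphi)=\frac{3}{e^{b}\cos^23\varphi+e^{-b}\sin^23\varphi}. \tag{2}
$$

**Theorem.** *Fix $0<A\le2/3$ and $\varepsilon>0$. There is $\delta>0$ such that the following holds whenever $0<B<\delta$, $T>\delta^{-1}\ln(1/B)$, $b\le1/\varepsilon$ and $\ell\ge1$. The map $F$ sends a closed tubular neighborhood $\mathcal N\subset X$ of the circle $\{U_\varphi\}$ into its interior, and:*

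*(a) If $b\le\ln3-\varepsilon$, then $S=\bigcap_{n\ge0}F^n(\mathcal N)$ is a uniformly hyperbolic attractor in $X$ with one unstable direction. On $S$, the map $F$ is topologically conjugate to the shift on the triadic solenoid.*

*(b) Suppose $b\le\ln3-\varepsilon$. If $d\ge\ln3+b+\varepsilon$, then $S$ is a uniformly hyperbolic attractor in the whole space $X_\ell$, still with one unstable direction. If $d\le\ln3+b-\varepsilon$, then $S$ is not Lyapunov stable in $X_\ell$.*

*(c) If $b\ge\ln3+\varepsilon$, then $F$ has an orbit of period two which is asymptotically stable in $X_\ell$ and attracts an open dense subset of $\mathcal N$.*

*(d) In case (a), the positive Lyapunov exponent for the SRB measure is within $\varepsilon$ of*
$$
\Lambda=\ln\frac{3}{1+\rho^2+\rho^4},\qquad \frac{\rho}{1+\rho^2}=\tanh\frac b2,\quad 0\le\rho<1. \tag{3}
$$
*If $dm^2\le1/\varepsilon$, the largest exponent of perturbations with Bloch number $m/\ell$ is within $\varepsilon$ of $\Lambda-dm^2$.*

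Here the SRB measure is the equilibrium state of $-\ln\|DF|_{E^u}\|$ [8]. On a fixed ring, $d$ is automatically large. The conjecture therefore holds on every such ring for small $B$ and $\delta^{-1}\ln(1/B)<T\le(\ln3-\varepsilon)/(\gamma B)$.

We first fix notation for the proof. Write $\omega(k)=(k^2-1)^2$ and $j=1/\kappa$. Let $L_{j,\sigma}$ multiply $e^{ikx}$ by $A-\omega((k+\sigma)/j)$, and put $L_j=L_{j,0}$. Along a solution in $X$, a perturbation $e^{i\sigma x}v$ with $|\sigma|\le1$ and $v$ in the complexification of $X$ obeys
$$
\dot v=(L_{j,\sigma}+B\chi-3u^2)v. \tag{4}
$$
Let $M_\sigma(u)$ be the propagator of (4) over one period. The derivative $DF(u)$ on $X_\ell$ is the orthogonal sum of the $M_\sigma(u)$ with $\sigma=m/\ell\in(-1,1]$.

Let $P$ project on the harmonics divisible by three, let $Q=1-P$, and let $\Pi$ project on $k=\pm1$. Since the cube is increasing and $Q(Pu)^3=0$,
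$$
(u^3,Qu)=(u^3-(Pu)^3,\,u-Pu)\ge0. \tag{5}
$$

We use the following standard facts about parabolic equations [9]. Solutions with bounded data stay bounded in $H^1$, uniformly in $T$ and $B\le1$. The map $F$ is smooth, compact and injective. Over a fixed positive time, $u$ and the propagator of (4) from $L^2$ to $H^1$ depend continuously on $u(0)$, $B$ and $\sigma$. For $B=0$ and fixed $j$, Eq. (1) is a gradient system with energy $E=\frac14\langle u^4\rangle-\frac12(L_ju,u)$. The letters $c,C$ denote positive constants independent of $B,T,\sigma$.

We begin with the rolls. Their stability for small $A$ is classical [10], but we need it at finite amplitude.

**Lemma 1.** *For $j=1$, $B=0$ there is exactly one pair $\pm U$ of nonzero even equilibria in $X$. The kernel of $H_0$, where $H_\sigma=-L_{1,\sigma}+3U^2$, is spanned by $U'$. The lowest eigenvalue of $H_\sigma$ satisfies $\lambda(\sigma)\ge c\sigma^2$ for $|\sigma|\le1$. In particular, $\lambda(\sigma)=D\sigma^2+O(|\sigma|^3)$ with $D>0$.*

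*Proof.* Let $U=a\cos x+h$, with $h=\sum_{k\ge3}h_k\cos kx$, be any nonzero even equilibrium. Multiplying the equation by $U$ gives $\|U\|^4\le\langle U^4\rangle\le Aa^2/2\le A\|U\|^2$. So we may take $a>0$, and
$$
\|U\|^2\le A,\qquad a^2\le4/3 .
$$
Let $n_k$ be the cosine coefficients of $U^3$. Then $h_k=-n_k/(\omega(k)-A)$ and $|n_k|\le2\|U\|\langle U^4\rangle^{1/2}\le\sqrt2Aa$. Over odd $k\ge3$ we have $\sum1/\omega(k)=(\pi^2-9)/48$, so $\sum1/(\omega(k)-A)<1/54$. Therefore
$$
\sum|h_k|\le0.02a,\qquad |n_3-a^3/4|^2+\sum_{k\ge5}n_k^2\le(0.07a^3)^2. \tag{6}
$$
The second bound follows from the first and $|U^3-a^3\cos^3x|\le3(1.02a)^2|h|$. In particular $\gamma>0$, $3\|U\|_\infty^2+A<5$ and $\sum_{k\ge3}n_k^2\le0.19a^2$. Also, $Aa/2=\langle U^3\cos x\rangle\le\|U\cos x\|\langle U^4\rangle^{1/2}$ gives $\|U\cos x\|^2\ge A/2$.

Write $v=\alpha U'+z$, where $z=\zeta\cos x+z_h$ and $z_h$ contains only harmonics $|k|\ge3$. Put $m(k)=\omega(k)-5$. From $H_0U'=0$ and $\|Uz\|^2\ge\frac12|\zeta|^2\|U\cos x\|^2-\|Uz_h\|^2$ we get
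$$
(H_0v,v)\ge\tfrac A4|\zeta|^2+\sum_{|k|\ge3}m(k)|z_k|^2 , \tag{7}
$$
where $z_k$ are exponential Fourier coefficients. This identifies the kernel.

Passing to $H_\sigma$ adds $\sum[\omega(k+\sigma)-\omega(k)]|v_k|^2$. The terms $k=\pm1$ contribute at least $\sigma^2a^2|\alpha|^2/2$. For $|k|\ge3$, combine the added term with the corresponding term of (7) and minimize over $v_k$. The pair $\pm k$ then contributes at least
$$
-\tfrac14|\alpha|^2k^2h_k^2\,m(k)^2\Big[\frac1{m(k+\sigma)}+\frac1{m(k-\sigma)}-\frac2{m(k)}\Big].
$$
The function $1/m=\sum_{n\ge0}5^n\omega^{-n-1}$ is completely monotone on $[2,\infty)$. Hence the bracket divided by $\sigma^2$ increases with $|\sigma|$, and the bracket is at most $\sigma^2/m(k-1)$. Using $k^2/m(k-1)\le9/4$ and $m(k)|h_k|\le|n_k|$, we obtain
$$
(H_\sigma v,v)\ge\big(\tfrac12-\tfrac9{16}\cdot0.19\big)a^2\sigma^2|\alpha|^2 .
$$
If $\alpha=0$, the form is positive by (7) and $m(k+\sigma)>0$. Thus $\lambda(\sigma)>0$ for $\sigma\ne0$. For small $\sigma$ the lowest eigenfunction is close to a multiple of $U'$, so $\lambda(\sigma)\ge c\sigma^2$.

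Finally, $E(a\cos x+h)$ is strictly convex in $h$. Even equilibria are therefore the critical points of the smooth even function $\min_hE$ of $a$. This function is coercive and is negative for small $a\neq0$. By (7), all its nonzero critical points are nondegenerate minima. So there is exactly one with $a>0$. ∎

For either $j$, the rolls are $R_\theta=U(jx+\theta)$. Primes on $R$ denote derivatives in $\theta$. For $j=3$, the operator $-L_{3,\sigma}+3R_\theta^2$ splits according to $k$ modulo $6$ into copies of $H_{\sigma/3}$ and $H_{(\sigma\pm2)/3}$. The first copy acts on the range of $P$. The other two act on the range of $Q$ and are uniformly positive.

Next we show that the long-wave roll really is converted into the short-wave one, and does not decay to zero.

**Lemma 2.** *For $j=3$, $B=0$, the solution starting at $U$ converges to $-U(3x)$.*

*Proof.* The solution stays even, and $\|u\|^2\le A$. By (5), $\|Qu\|$ decays at least at the rate $64/81-A>0$. By Lemma 1 and the gradient structure, the limit is $0$ or $\pm U(3x)$. Write
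$$
u=\alpha\cos x-\beta\cos3x+\sum_{k\ge5}x_k\cos kx,\qquad y^2=\sum_{k\ge5}x_k^2 .
$$
Then $\alpha^2+\beta^2+y^2\le4/3$ and $\dot\beta=A\beta+2\langle u^3\cos3x\rangle$. We show that $u$ stays in the union of the regions
$$
\mathrm I=\{\alpha>0,\ y<\beta/2\},\qquad \mathrm{II}=\{\beta>0,\ \alpha^2+y^2<\beta^2/2\}.
$$
By (6), initially $\beta\ge0.18a^3/64$ and $y\le0.07a^3/575$, so $u(0)\in\mathrm I$.

The solution cannot reach $u=0$ in finite time. It cannot reach $\beta=y=0$ with $\alpha>0$ from I, because $\dot\beta=\alpha^3/4>0$ there. If it leaves I through $\alpha=0$, it is in II.

Consider the remaining wall $y=\beta/2>0$. Put $z=\sum x_k\cos kx+\frac\beta4\cos3x$ and $\tilde\beta=5\beta/4$. Then
$$
\tfrac12\tfrac{d}{dt}(y^2-\beta^2/4)=-\sum\omega(k/3)x_k^2-2\langle u^3z\rangle .
$$
Pointwise, $u^3z\ge(u-z)^3z$, and $u-z=\alpha\cos x-\tilde\beta\cos3x$. The cosine coefficients of $(u-z)^3$ at $k=3,5,7,9$ are
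$$
\tfrac14\alpha^3-\tfrac32\alpha^2\tilde\beta-\tfrac34\tilde\beta^3,\qquad \tfrac34\alpha\tilde\beta(\tilde\beta-\alpha),\qquad \tfrac34\alpha\tilde\beta^2,\qquad -\tfrac14\tilde\beta^3 .
$$
Complete the squares in $x_7$ and $x_9$, using $4[\omega(7/3)-\omega(5/3)]>66$. The derivative divided by $y^2$ is then at most
$$
-\frac{256}{81}+\Big[\frac{15}8\alpha|\tilde\beta-\alpha|+\frac{15}8\alpha^2+\frac{15}{16}\tilde\beta^2-\frac{5\alpha^3}{16\tilde\beta}\Big]+\frac{(15\alpha\tilde\beta/8)^2+(5\tilde\beta^2/8)^2}{66}.
$$
On this wall $\alpha^2+\frac45\tilde\beta^2\le\frac43$, so the last term is below $0.05$. The bracket is at most $\frac94(\alpha^2+\frac45\tilde\beta^2)\le3$. To see this for $\tilde\beta\le\alpha$, use $\frac{15}8\alpha\tilde\beta+\frac{5\alpha^3}{16\tilde\beta}\ge\frac32\alpha^2$. For $\tilde\beta\ge\alpha$, use $\frac{15}8\alpha\tilde\beta\le\frac94\alpha^2+\frac25\tilde\beta^2$. The total is negative, so this wall is not reached from I.

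On the wall of II, put $u_3=-\beta\cos3x$. There $\|u-u_3\|^2=\beta^2/4$ and $\beta^2\le8/9$. The elementary inequality $u^3(s-u)\le27s^4/256$ gives
$$
\tfrac12\tfrac d{dt}\big(\|u-u_3\|^2-\tfrac12\|u_3\|^2\big)\le-\tfrac{16}{81}\beta^2+\langle u^3(\tfrac32u_3-u)\rangle\le-\tfrac{16}{81}\beta^2+0.201\beta^4<0 .
$$
So II is forward invariant.

In both regions $\dot\beta\ge(A-C\|u\|_\infty^2)\beta$. In I this follows by comparing $u^3$ with $\alpha^3\cos^3x$, and in II from $\|u\|\le\beta$. Hence $u$ cannot tend to zero, and $\beta>0$ fixes the sign of the limit. ∎

Now consider the germ. Let $R_\theta=U(3x+\theta)$. To first order in $B$, the inhomogeneity adds to this roll the term $Bw_\theta$, where $w_\theta$ lies in the range of $Q$ and
$$
(-L_3+3R_\theta^2)w_\theta=\chi R_\theta. \tag{8}
$$
After the switch, the roll and this correction evolve according to
$$
\dot p_0=L_1p_0-p_0^3,\qquad \dot\Psi=(L_1-3p_0^2)\Psi+\chi p_0,\qquad (p_0,\Psi)(0)=(R_\theta,w_\theta). \tag{9}
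$$

**Lemma 3.** *One has $e^{-At}\Pi\Psi(t)=2g(t)\cos(x+\theta)$, where $g(t)$ is independent of $\theta$ and tends to a limit $g_\infty>0$.*

*Proof.* Write $\Psi=\psi+\bar\psi$. Here $\psi$ contains the harmonics $k\equiv1\pmod6$ and solves (8) and (9) with $\chi$ replaced by $e^{-2ix}/2$. Translation gives $\psi_\theta(x)=e^{2i\theta/3}\psi_0(x+\theta/3)$. So it suffices to take $\theta=0$, when all Fourier coefficients are real.

In (8), separate $k=1$ from the other harmonics. The diagonal entry at $k=1$ is $64/81-A+3\|U\|^2\le2.13$. The complementary block is at least $256/81-A\ge2.49$. By (6), the off-diagonal column has norm at most $3\|U^2-a^2/2\|\le1.53$. The right-hand side equals $a/4$ at $k=1$, and its remainder has norm at most $1.001a/4$. The Schur complement is positive because the operator is. Hence
$$
g(0)\ge\frac a4\cdot\frac{1-1.001\cdot1.53/2.49}{2.13}\ge0.045a,
$$
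$$
\|\psi(0)-g(0)e^{ix}\|\le\frac{1.001a/4+1.53g(0)}{2.49}\le2.9g(0).
$$
In particular, $\|\psi(0)\|\le3.1g(0)$.

Since $p_0$ stays in the range of $P$, we have $\frac d{dt}\|p_0\|^2\le-126\|p_0\|^2-2\langle p_0^4\rangle$. Consequently,
$$
\tfrac12\int_0^\infty\|p_0\|\,dt\le\frac{\|U\|}{126}\le0.13g(0),\qquad \int_0^\infty e^{126t}\langle p_0^4\rangle\,dt\le\tfrac13 .
$$
The Cauchy–Schwarz inequality then gives $\int_0^\infty\langle p_0^4\rangle^{1/2}dt\le0.052$. The energy estimate for $\psi$ gives $e^{-At}\|\psi\|\le3.3g(0)$. Projecting the equation for $\psi$ on $e^{ix}$, we find
$$
\int_0^\infty|\dot g|\,dt\le(3\cdot0.052\cdot3.3+0.13)\,g(0)<g(0).\qquad∎
$$

We now let $B$ be positive. Call a sequence of parameters $(B,T,\sigma)$ *admissible* if $B\to0$, $T/\ln(1/B)\to\infty$, and the quantities $b$, $\sigma$ and
$$
s=5DT\sigma^2/9
$$
have limits, of which only the last may be infinite. In limit formulas, $b$ and $s$ denote these limits. The next lemma describes the long stay near a circle of rolls.

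**Lemma 4.** *Along an admissible sequence, keep $j$ fixed for a time $\tau=T/2-o(T)$. Let $u(0)\to u_0$ in $X$, where the solution with $B=0$ starting at $u_0$ tends to $R_{\theta_0}$. Let $v(0)$ be bounded in $L^2$. Then, in $H^1$,*
$$
u(\tau)\to R_{\theta_1},\qquad v(\tau)=\alpha R'_{\theta_1}+o(1),
$$
*with $\alpha$ bounded. For $j=3$, $\theta_1=\theta_0$. For $j=1$, $\theta_1$ is the image of $\theta_0$ after time $b/2$ under $\dot\theta=-\sin2\theta$, so that $\tan\theta_1=e^{-b}\tan\theta_0$.*

*If $s=\infty$, then $\alpha\to0$. If $s<\infty$ and $v(0)\to\alpha_0\partial_xu_0$ in $L^2$, then*
$$
\alpha\to j\alpha_0\,e^{-9s/(10j^2)}\,\frac{d\theta_1}{d\theta_0}.
$$
*For $j=3$, moreover, $\|Qu(\tau)\|_1=O(B)$, and in $L^2$*
$$
Qu(\tau)/B\to w_{\theta_1},\qquad Qv(\tau)/B=\alpha\,\partial_\theta w_{\theta_1}+o(1). \tag{10}
$$

*Proof.* Fix a small $\delta_0>0$. After a fixed time, $u$ is within $\delta_0$ of $R_{\theta_0}$ and $v$ is bounded. In the case $s<\infty$, $v(0)\to\alpha_0\partial_xu_0$, the vector $v$ is then within $O(\delta_0)$ of $j\alpha_0R'_{\theta_0}$, because $\partial_xu$ solves (4) when $B=\sigma=0$. Restart time at this moment.

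Write $u=R_\theta+r$ with $(r,R_\theta')=0$, and put $H=-L_j+3R_\theta^2$. By Lemma 1, the circle of rolls is exponentially stable for $B=0$ [9]. So a fixed time step halves the distance to the circle, up to an error $O(B)$. Thus
$$
\|r\|_1\le C\mu(t),\qquad \mu=\delta_0e^{-ct}+B,\qquad \int_0^\tau\mu\,dt\le C,\qquad \int_0^\tau\mu^2dt\le C(\delta_0^2+B).
$$
The equation becomes
$$
\dot\theta R'+\dot r=-Hr+B\chi R+O(\mu^2). \tag{11}
$$
Projecting on $R'$ gives $\dot\theta=B\Omega(\theta)+O(\mu^2)$, with $\Omega=\langle\chi RR'\rangle/\|R'\|^2$. For $j=1$, $\Omega=-\gamma\sin2\theta$. For $j=3$, $\Omega=0$. Letting $B\to0$ and then $\delta_0\to0$ proves the claim about $u$.

In (4), the potential differs from that of the roll by $V=B\chi-6Rr-3r^2=O(\mu)$. Hence $\|v(t)\|\le Ce^{-\lambda_jt}$, where $\lambda_j\ge c\sigma^2$ is the lowest eigenvalue of $-L_{j,\sigma}+3R^2$. This gives $v(\tau)\to0$ when $s=\infty$. If $\sigma$ has a nonzero limit, then even $v(\tau)=o(B)$, which proves all claims about $v$ in that case.

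So assume $\sigma\to0$. Then $\lambda_j=\lambda(\sigma/j)$ is simple and uniformly isolated. Its eigenfunction $e$ is smooth in $(\theta,\sigma)$; we normalize it by $\|e\|=\|R'\|$ and $e=R'$ at $\sigma=0$. Write $v=\alpha(t)e+z$ with $(z,e)=0$. Since $V$ and $\dot\theta$ are $O(\mu)$, the spectral gap gives $\|z\|\le C(e^{-ct}+B)$. Also,
$$
\dot\alpha=\Big[-\lambda_j+\frac{\langle VR'^2\rangle}{\|R'\|^2}+O(|\sigma|\mu)\Big]\alpha+O(\mu\|z\|).
$$
Differentiating $HR'=0$ in $\theta$ gives $HR''=-6RR'^2$. Together with (11) and $(R'',R')=0$, this yields
$$
-6\langle RR'^2r\rangle=(R'',Hr)=B\langle\chi RR''\rangle-\tfrac d{dt}(R'',r)+O(\mu^2).
$$
Therefore
$$
\int_0^\tau\frac{\langle VR'^2\rangle}{\|R'\|^2}\,dt=\int_0^\tau B\Omega'(\theta)\,dt+O(\delta_0+B).
$$
The exponential of the last integral tends to $d\theta_1/d\theta_0$ as $B\to0$ and then $\delta_0\to0$. Moreover, $\int\mu\|z\|\,dt=O(\delta_0+B)$ and $\lambda_j\tau\to9s/(10j^2)$. This proves the claims about $\alpha$. Smoothing over the last unit of time turns $L^2$ convergence into $H^1$ convergence.

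Finally, let $j=3$. On $[\tau/2,\tau]$, both $\|r\|_1$ and $\|z\|$ are $O(B)$, because $T\gg\ln(1/B)$. Since $QR=Qe=0$, the functions $\hat u=Qu/B$ and $\hat v=Qv/B$ are bounded there. In $L^2$ they satisfy
$$
\partial_t\hat u=-H\hat u+\chi R+o(1),\qquad \partial_t\hat v=(L_{3,\sigma}-3R^2)\hat v+\alpha(\chi R'-6RR'\hat u)+o(1).
$$
Both linear operators are uniformly stable on the range of $Q$, and $\dot\theta,\dot\alpha\to0$. So $\hat u$ and $\hat v$ approach the stationary solutions. By (8) and its derivative in $\theta$, these are $w_\theta$ and $\alpha\partial_\theta w_\theta$. ∎

It remains to follow the passage near $u=0$, during which long-wave perturbations are amplified by a factor $1/B$. This is why (10) is needed.

**Proposition.** *Along an admissible sequence, let $u\to U_\varphi$ and let $v$ be bounded in $H^1$. Then, in $H^1$,*
$$
F(u)\to U_{f(\varphi)},\qquad M_\sigma(u)v=\alpha U'_{f(\varphi)}+o(1),
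$$
*with $\alpha$ bounded. If $s=\infty$, then $\alpha\to0$. If $v\to U'_\varphi$, then $\alpha\to e^{-s}f'(\varphi)$.*

*Proof.* Lemmas 2 and 4 describe the first half-period. It ends near $U(3x+\theta)$ with $\theta=3\varphi+\pi$, and (10) holds. Passing to a subsequence, let the coefficient $\alpha$ in (10) tend to $\alpha_1$. Then $\alpha_1=0$ if $s=\infty$, and $\alpha_1=3e^{-s/10}$ if $v\to U'_\varphi$.

Restart time at the switch, and put
$$
t_*=A^{-1}\ln(1/B)=o(T),\qquad \xi=Be^{At},\qquad \eta=e^{-t}+\xi,\qquad p=Pu,\qquad q=Qu .
$$
We work on $0\le t\le t_*$, where $B\le\xi\le1$. By (5), $\frac d{dt}\|q\|\le A\|q\|+CB$, so $\|q\|\le C\xi$. From $(u^3,p)\ge(u^3-p^3,p)\ge-C\|q\|\|p\|$ we get $\frac d{dt}\|p\|\le-63\|p\|+C\xi$. Hence $\|p\|\le C\eta$.

The equations for $q$ and $p$ thus have the forms $\dot q=L_1q+O(\xi)$ and $\dot p=L_1p+O(\eta)$ in $L^2$. Smoothing over unit time intervals gives
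$$
\|q\|_1\le C\xi,\qquad \|p\|_1\le C\eta,\qquad \|u^2-p^2\|_\infty\le C\xi\eta. \tag{12}
$$

Multiplication by $p^2$ commutes with $P$. Also, $P\chi P=0$, and $L_{1,\sigma}\le-8$ on the range of $P$. With $Y=\|Qv\|/\xi$, Eqs. (4) and (12) give
$$
\dot Y\le BY+C_1\|Pv\|,\qquad \tfrac d{dt}\|Pv\|\le-8\|Pv\|+C\xi^2Y .
$$
So $Z=Y+C_1\|Pv\|$ satisfies $\dot Z\le C\xi Z$. Since $\int\xi\,dt\le1/A$, we have $Z\le CZ(0)$. If $s=\infty$, then $Z(0)\to0$ by (10), and hence $v(t_*)\to0$. In all cases $\|Qv\|\le C\xi$ and $\|Pv\|\le C\eta$.

Now $\Pi p^3=0$ and $\Pi(p^2Pv)=0$. Projecting the equations on $k=\pm1$, we obtain
$$
\Big\|\frac d{dt}\frac{\Pi u}\xi\Big\|\le C\eta,\qquad \Big\|\frac d{dt}\frac{\Pi v}\xi\Big\|\le C(\eta+\sigma^2). \tag{13}
$$
For $s<\infty$ we have $\sigma^2t_*\to0$. Thus, between times $t_1<t_2$, the quotients in (13) change by at most $C(e^{-t_1}+\xi(t_2))+o(1)$. (For $s=\infty$ only the first quotient is needed.)

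On bounded time intervals, $(p,q/B)$ converges to the solution $(p_0,\Psi)$ of (9). Likewise, for $s<\infty$, $(Pv,Qv/B)$ converges to $\alpha_1\partial_\theta(p_0,\Psi)$. Indeed, the rescaled equations are regular at $B=0$, and their initial data converge by Lemma 4. Lemma 3 therefore gives the values of the quotients in (13) at large fixed $t_1$.

By smoothing, $(u,v)(t_*+t)$ converges along a subsequence to a solution $(\bar u,\bar v)$ of (1) and (4) with $B=\sigma=0$, defined for $t\le0$. This solution is $O(e^{At})$. Letting $t_1\to\infty$ in the preceding estimates shows that, as $t\to-\infty$,
$$
e^{-At}\Pi\bar u\to2g_\infty\cos(x+\theta),\qquad e^{-At}\Pi\bar v\to-2\alpha_1g_\infty\sin(x+\theta).
$$

These conditions determine $\bar u$ and $\bar v$ uniquely. For example, the difference of two candidates for $\bar u$ equals $-\int_{-\infty}^te^{(t-t')L_1}(\bar u_1^3-\bar u_2^3)\,dt'$. The supremum of its norm times $e^{-At'}$ over $t'\le t$ is thus at most $Ce^{2At}$ times itself, so it vanishes. The same argument applies to $\bar v$.

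By uniqueness and symmetry, $\bar u=W(t,x+\theta)$ with $W$ even, and $\bar v=\alpha_1\partial_x\bar u$. The energy of $W$ is negative, whereas $E\ge0$ when $\Pi u=0$. So the coefficient of $\cos x$ in $W$ stays positive, and $W\to U$ as $t\to+\infty$.

Lemma 4 with $j=1$ and $\tau=T/2-t_*$ now applies. It gives the phase $f(\varphi)$. For $v\to U'_\varphi$ it gives the multiplier $3e^{-s/10}e^{-9s/10}\,d\theta_1/d\theta_0=e^{-s}f'(\varphi)$. ∎

*Proof of the theorem.* Near the circle of rolls, write $u=U_\varphi+r$ with $(r,U'_\varphi)=0$. Let $G=(G_1,G_2)$ send $(\varphi,r)$ to these coordinates of $F(U_\varphi+r)$. Here $r$ may range over a whole ball $\|r\|_1\le r_0$ in $X$. Since the image of $G$ satisfies the orthogonality condition, complete orbits of $G$ and $F$ correspond.

Every sequence of parameters with $\delta\to0$ has an admissible subsequence. Arguing by contradiction, the Proposition gives the following estimates, uniformly as $r_0,\delta\to0$:
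$$
G_1=f+o(1),\qquad \partial_\varphi G_1=f'+o(1),\qquad \partial_rG_1=O(1),\qquad DG_2=o(1).
$$
Fix a small $\nu>0$, depending on $\varepsilon$. Multiplying the norm of $r$ by a large fixed constant makes $\|\partial_rG_1\|\le\nu$. For small $r_0$ and $\delta$, all the other errors are then at most $\nu$ too. In the same norm, for every $\sigma$ and every $u$ in the tube $\mathcal N=\{\|r\|_1\le r_0\}$,
$$
M_\sigma(u)\ \text{ is within } O(\nu) \text{ of the map }\ (d\varphi,dr)\mapsto(e^{-s}f'(\varphi)\,d\varphi,\ 0). \tag{14}
$$
Finally, $G_2(\varphi,0)\to0$ as $\delta\to0$. After decreasing $\delta$, the tube is mapped into the tube of half the radius. Since $F$ is compact, $S$ is compact and attracts $\mathcal N$. Its distance from the circle tends to zero with $\delta$.

(a) Here $f'\ge3e^{-b}\ge e^\varepsilon$. By (14) with $\sigma=0$, the cone $\|dr\|\le|d\varphi|$ is mapped strictly into itself and expanded, while $r$ is strongly contracted. The cone criterion gives a uniformly hyperbolic splitting with one unstable direction.

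The conjugacy follows by the usual shadowing argument (compare [6]). Write $G_1=3\varphi+\Gamma(\varphi,r)$ with $\Gamma$ periodic in $\varphi$. A point of the solenoid is a two-sided sequence with $\vartheta_{n+1}=3\vartheta_n \pmod{2\pi}$. We seek an orbit with $\varphi_n=\vartheta_n+\Delta_n$ and bounded real $\Delta_n$:
$$
\Delta_{n+1}=3\Delta_n+\Gamma(\vartheta_n+\Delta_n,r_n),\qquad r_{n+1}=G_2(\vartheta_n+\Delta_n,r_n). \tag{15}
$$
Solve the first equation for $\Delta_n$. The system then becomes a fixed point problem on bounded sequences, with Lipschitz constant $\max\{(1+\nu)/(e^\varepsilon-\nu),\,2\nu\}<1$. So it has exactly one solution.

Conversely, a complete orbit in $\mathcal N$ determines exactly one bounded sequence
$$
\Delta_n=-\sum_{i\ge0}3^{-i-1}\Gamma(\varphi_{n+i},r_{n+i}),
$$
and hence one point of the solenoid, continuously. The space of complete orbits is compact, and it is homeomorphic to $S$ because $F$ is injective. This gives the conjugacy.

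(b) Every nonzero Bloch number of the ring has $s\ge d$, and $\max f'=3e^b$. If $d\ge\ln3+b+\varepsilon$, then (14) shows that all these $M_\sigma$ are uniform contractions over $\mathcal N$. So $S$ is hyperbolic in $X_\ell$, with no new unstable direction.

Some iterate $DF^N$ then contracts the orthogonal complement of $X$ by a factor $1/4$ at all points of $\mathcal N$. By Taylor's formula, $F^N$ maps the product of $\mathcal N$ and a small ball in that complement into its own interior, and halves the transverse component. Hence $S$ is an attractor in $X_\ell$.

Now let $d\le\ln3+b-\varepsilon$. The map $f$ fixes $\pi/2$ with derivative $3e^b$, so $S$ contains a fixed point near $U_{\pi/2}$. By (14), the compact operator $M_{1/\ell}$ at this point has an eigenvalue of modulus greater than one. The unstable manifold of the fixed point is therefore not contained in $X$. Points off $S$ thus have backward orbits converging to $S$, which rules out Lyapunov stability.

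(c) The map $f$ exchanges $0$ and $\pi$, with derivative $3e^{-b}\le e^{-\varepsilon}$. This cycle persists for $F$, and by (14) it is stable for all $\sigma$.

The set $\{f'\le1\}$ consists of six arcs centered at the multiples of $\pi/3$. On the arcs around $0$ and $\pi$, the distance to the cycle decreases. The other four arcs have the same images as these two, since $f(\varphi+\pi/3)=f(\varphi)+\pi$. So there is a compact subset $K$ of the basin of the cycle outside which $f'\ge1+c$. For small $\nu$, every point of $\mathcal N$ with $\varphi\in K$ is attracted to the cycle of $F$.

Take a short curve $r=\mathrm{const}$ through an interior point of $\mathcal N$. Its images remain tangent to the cone, because $f'\ge3e^{-b}$. Their length in $\varphi$ grows geometrically as long as they avoid $K$, so they must meet $K$. The basin is therefore dense, and it is open.

(d) Consider an admissible sequence. The solutions of (15) converge uniformly to those for $f$. Transferred to the solenoid, the potentials $-\ln\|DF|_{E^u}\|$ converge uniformly to $-\ln f'$. Entropy is upper semicontinuous there. The potential $-\ln f'$ has a unique equilibrium state, given by the absolutely continuous invariant measure of $f$ [8]. So the SRB measures converge to that state.

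In the variable $z=e^{2i\varphi}$, the map (2) is the Blaschke product
$$
z\mapsto\frac{z^3+k}{1+kz^3},\qquad k=\tanh\frac b2,\qquad f'=\frac{3(1-k^2)}{|1+kz^3|^2}.
$$
It fixes the point $\rho$ of (3), and hence preserves the Poisson measure at $\rho$. This way of computing exponents is known [11]. The Poisson formula gives
$$
\ln3+\ln(1-k^2)-2\ln(1+k\rho^3)=\ln\frac3{1+\rho^2+\rho^4}
$$
for the mean of $\ln f'$. For $\sigma=m/\ell$ and bounded $s=dm^2$, the cone is invariant under $M_\sigma$ by (14). Vectors in it are stretched by $e^{-s}f'+o(1)$ along $S$. So the largest exponent is $\Lambda-dm^2+o(1)$. ∎

Both ways of losing the attractor have precedents. A long-wave instability of synchronous hyperbolic chaos was found numerically in another medium [12]. The range $\Lambda<d<\ln3+b$, where the mean transverse exponents are negative but a periodic orbit is transversely unstable, is an instance of the scenario of Ref. [13]. The theorem locates these transitions for Eq. (1).

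For comparison, the parameters $B=0.03$, $T=25$ of Ref. [4] give $b\approx0.38$, well below $\ln3$. Formula (3) then gives $\Lambda\approx1.06$. The values reported there are $1.018$ for the partial differential equation and $1.083$ for its truncation. Our $\delta$ is not explicit, however, so the theorem does not certify this particular pair $(B,T)$. It also does not cover the zero boundary conditions studied in Ref. [4].

To summarize, alternating Turing patterns in the Swift–Hohenberg equation do form a uniformly hyperbolic Smale–Williams attractor, at finite amplitude and on rings of any admissible length. For weak inhomogeneity and slow modulation, it exists and is stable when
$$
\gamma BT<\ln3,\qquad \ell^2<\frac{5DT}{9(\ln3+\gamma BT)},
$$
and both bounds are asymptotically sharp. The period must thus be long enough for the germ to grow and for the phase to even out along the ring, yet short enough that the inhomogeneity does not pin the pattern. The dynamics on longer rings, after the solenoid has lost stability, remains open.

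---

[1] S. Smale, Bull. Amer. Math. Soc. **73**, 747 (1967); R. F. Williams, Publ. Math. IHÉS **43**, 169 (1974).

[2] S. P. Kuznetsov, Phys. Rev. Lett. **95**, 144101 (2005).

[3] D. Wilczak, SIAM J. Appl. Dyn. Syst. **9**, 1263 (2010).

[4] P. V. Kuptsov, S. P. Kuznetsov, and A. Pikovsky, Phys. Rev. Lett. **108**, 194101 (2012).

[5] O. B. Isaeva, A. S. Kuznetsov, and S. P. Kuznetsov, Phys. Rev. E **87**, 040901 (2013); V. P. Kruglov, S. P. Kuznetsov, and A. Pikovsky, Regul. Chaotic Dyn. **19**, 483 (2014); S. P. Kuznetsov, arXiv:1909.01896.

[6] D. V. Turaev and L. P. Shilnikov, Dokl. Math. **51**, 404 (1995); S. D. Glyzin, A. Yu. Kolesov, and N. Kh. Rozov, Sb. Math. **207**, 490 (2016); Russian Math. Surveys **75**, 197 (2020).

[7] A. Mielke and S. Zelik, Mem. Amer. Math. Soc. **198**, no. 925 (2009); D. Turaev and S. Zelik, arXiv:1002.3406; D. Wilczak and P. Zgliczyński, J. Differential Equations **269**, 8509 (2020).

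[8] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms* (Springer, 1975); D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978).

[9] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981); R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics* (Springer, 1997).

[10] P. Collet and J.-P. Eckmann, *Instabilities and Fronts in Extended Systems* (Princeton University Press, 1990); A. Mielke, Commun. Math. Phys. **189**, 829 (1997).

[11] N. F. G. Martin, Bull. London Math. Soc. **15**, 343 (1983); E. R. Pujals, L. Robert, and M. Shub, Ergodic Theory Dynam. Systems **26**, 1931 (2006).

[12] P. V. Kuptsov and S. P. Kuznetsov, Phys. Rev. E **80**, 016205 (2009).

[13] P. Ashwin, J. Buescu, and I. Stewart, Nonlinearity **9**, 703 (1996).
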